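\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Knn}{\mathcal K_{nn}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\varnothing}
\newcommand{\msg}[3]{\langle #1\to #2\rangle^{#3}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Belief propagation: the exact rate of convergence\\
for the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Belief Propagation (BP) for the minimum-cost perfect matching of the
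complete $n\times n$ bipartite graph with i.i.d.\ costs. Salez and Shah (2009)
proved that the fraction of wrong decisions after $k$ iterations vanishes as
$n\to\infty$ and then $k\to\infty$, provided that the costs have a positive
density at $0$ and an exponential tail. Their proof gives no rate. We show
that this fraction is asymptotic to $(\zeta(2)+\frac12)/k$, and that no tail
assumption is needed. The same $1/k$ law holds, with a constant that we
identify, in every pseudo-dimension $q\in(0,\infty]$; the case $q=\infty$
includes Gaussian costs. On the other hand, the result does not extend to all
continuous distributions: we give a bounded density on $[0,1]$ for which no
fixed number of iterations brings the error below a positive constant.
\end{abstract}

\section{Introduction.}

Let $\Knn$ be the complete bipartite graph on $n$ rows and $n$ columns. Give
its edges independent weights $w(u,v)$ with a common continuous distribution
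function $H$. Almost surely, a single perfect matching $\pi^*_n$ has minimum
total weight. The BP algorithm estimates $\pi^*_n$ by passing messages along
the edges, at a cost of $O(n^2)$ operations per iteration. This paper
determines how many iterations are needed to reach a given accuracy when $n$
is large.

\subsection{Related work.}

M\'ezard and Parisi \cite{MP} predicted the limiting optimal cost when $H(t)$
behaves like $t^q$ near $0$. The exponent $q$ is called the pseudo-dimension.
For $q=1$, Aldous \cite{A92,A01} proved the prediction $\zeta(2)$ and described
the local limit of $\pi_n^*$ through a stationary message process on an
infinite tree. Bandyopadhyay \cite{B} showed that this process is
\emph{endogenous} in the sense of \cite{AB}, that is, a function of the
weights. Mordant \cite{M} recently obtained a central limit theorem for the
cost. In other pseudo-dimensions, convergence of the cost is due to W\"astlund
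\cite{W} for $q\ge1$ and to Larsson \cite{L} for $q<1$. For $q>1$, Salez
\cite{S} proved that the cavity equation has a unique solution, and Kleptsyn
and Triestino \cite{KT} proved endogeny, together with attraction to the
translates of that solution. Local limits of optimal matchings in sparse
graphs are studied in \cite{ELMP}.

As for the algorithm, Bayati, Shah and Sharma \cite{BSS} showed that BP
eventually finds the optimum of any instance in which it is unique. Their bound
on the number of iterations is tight in the worst case up to a constant factor
\cite{H}; see \cite{BCMR} for a smoothed analysis. These bounds concern exact
convergence and grow with $n$. The closest result to ours is that of Salez and
Shah \cite{SS}. They assume that
\begin{itemize}
\item[A1.] the weights are non-negative, $H$ is continuous, and
$H'(0^+)\in(0,\infty)$;
\item[A2.] $1-H(t)$ decays exponentially as $t\to\infty$.
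\end{itemize}
They conclude that the expected fraction of errors after $k$ iterations tends
to $0$ when $n\to\infty$ and then $k\to\infty$. Their approach has been carried
over to related problems, for instance in \cite{K}. It rests on compactness and
on qualitative endogeny, and we know of no earlier bound on the speed of this
convergence.

\subsection{Our contribution.}

We find the exact asymptotics of the error. Under A1 alone it is
$(\zeta(2)+\frac12+o(1))/k$, so about $2.14/\eps$ iterations are necessary and
sufficient for a small error $\eps$. We prove the corresponding statement in
every pseudo-dimension, again with no condition on the upper tail. This
requires the cavity equation, endogeny and the local limit of $\pi_n^*$ for all
$q$, including $q<1$, and we prove these along the way. Finally, we disprove
the natural guess that continuity of $H$ is enough for the theorem of
\cite{SS}.

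\section{Results and organization.}

\subsection{BP algorithm.}

On a weighted graph, write $u\sim v$ when $u$ and $v$ are adjacent. The
messages and the decisions of BP at time $k\ge0$ are defined by
\[
\msg vu0=0,\qquad
\msg vu{k+1}=\min_{u'\sim v,\ u'\ne u}\big\{w(u',v)-\msg{u'}vk\big\},\qquad
\pi^k(v)=\argmin_{u\sim v}\big\{w(u,v)-\msg uvk\big\},
\]
with ties broken arbitrarily. This is the algorithm of \cite{BSS,SS}. It
follows from the definitions that
\begin{equation}\label{eq:edge}
\begin{aligned}
w(u,v)<\msg uvk+\msg vu{k+1}\ &\Longrightarrow\ \pi^k(v)=u,\\
w(u,v)>\msg uvk+\msg vu{k+1}\ &\Longrightarrow\ \pi^k(v)\ne u.
\end{aligned}
\end{equation}
We write $\pi_n^k$ for the decisions on $\Knn$. A matching is viewed as the map
sending each vertex to its partner, and $d(\pi,\pi')$ is the fraction of the
$2n$ vertices at which $\pi$ and $\pi'$ differ.

\subsection{Results.}

\begin{definition}
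A continuous distribution function $H$ has \emph{pseudo-dimension}
$q\in(0,\infty)$ if $H(0)=0<H(x)$ for $x>0$, and $H(tx)/H(x)\to t^q$ as
$x\downarrow0$ for every $t>0$. We then put $\Lambda(t)=t_+^q$. It has
pseudo-dimension $q=\infty$ if it is log-concave and $nH(b_n+a_nt)\to e^t$ on
$\R$ for some $a_n>0$ and $b_n\in\R$. We then put $\Lambda(t)=e^t$.
\end{definition}

Assumption A1 implies $q=1$, and the Gaussian law has $q=\infty$. We shall see
that for each $q$ there is a real random variable $X$, unique in law, that
solves the \emph{cavity equation}
\begin{equation}\label{eq:cavity}
\P(X>x)=e^{-V(x)},\qquad V(x)=\E\,\Lambda(x+X)\qquad(x\in\R).
\end{equation}

\begin{theorem}\label{th:main}
Let $H$ have pseudo-dimension $q\in(0,\infty]$. For each $k\ge0$, the limit
$\eps_k=\lim_{n\to\infty}\E\,d(\pi_n^k,\pi_n^*)$ exists and depends only on $k$
and $q$. Moreover,
\[
k\,\eps_k\xrightarrow[k\to\infty]{}
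c_q:=\frac43\Big(\zeta(2)+\frac12\Big)\frac{(\E V'(X))^2}{\E[V'(X)^2]}.
\]
In particular, under A1 alone, $\eps_k\sim(\zeta(2)+\frac12)/k$.
\end{theorem}

\begin{remark}
For $q=1$ we have $V(x)=\log(1+e^x)$. Then $V'(X)$ is uniform on $[0,1]$, and
$c_1=\zeta(2)+\frac12$. For $q=\infty$ we have $V(x)=e^x$. Then $V'(X)$ is
exponential, and $c_\infty=\frac23c_1$. By the Cauchy--Schwarz inequality,
$0<c_q\le\frac43c_1<3$ for every $q$.
\end{remark}

\begin{theorem}\label{th:counter}
There are a distribution $H$ with a bounded density on $[0,1]$ and a constant
$c>0$ such that
\[
\limsup_{n\to\infty}\E\,d(\pi_n^k,\pi_n^*)\ge c\qquad\text{for every }k\ge0.
\]
\end{theorem}

\subsection{Organization.}

Section \ref{sec:prelim} introduces the limiting tree $\cT$. We then prove
Theorem \ref{th:main} by the three-step scheme of \cite{SS}:
\[
\begin{CD}
\pi_n^k @. \pi_n^*\\
@V{\text{Step 1}}V{n\to\infty}V @V{n\to\infty}V{\text{Step 3}}V\\
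\pi^k_\cT @>{\ \ k\to\infty\ \ }>{\text{Step 2}}> \pi^*_\cT
\end{CD}
\]
\begin{enumerate}
\item Section \ref{sec:step1} shows, without a tail assumption, that BP on
$\Knn$ converges to BP on $\cT$.
\item Section \ref{sec:step2} computes the error on $\cT$. The discrepancy
between the BP messages and the stationary ones obeys a critical recursion,
whose scaling limit can be solved.
\item Section \ref{sec:step3} identifies the limit of $\pi_n^*$. The argument
compares dual variables rather than costs, so the weights need no moments.
\end{enumerate}
Theorem \ref{th:counter} is proved in Section \ref{sec:counter}. Technical
lemmas are proved in the appendices. The letters $c,C$ denote positive
constants that may change from line to line.

\section{Preliminaries.}\label{sec:prelim}

Replacing every weight $w$ by $aw+b$, with $a>0$, multiplies the messages by
$a$ and adds $b$ to them at odd times. It changes neither $\pi_n^k$ nor
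$\pi_n^*$. We may therefore work with the rescaled weights $(w-b_n)/a_n$, which
we still call $w$. Their distribution function is $\Lambda_n/n$, where
$\Lambda_n(t)=nH(b_n+a_nt)$. We use the following condition, in which $n$ may
be restricted to a subsequence.
\begin{itemize}
\item[(L)] There is a non-decreasing right-continuous
$\Lambda\colon\R\to[0,\infty)$, with $\Lambda(-\infty)=0$ and
$\Lambda(\infty)=\infty$, such that $\Lambda_n\to\Lambda$ at its continuity
points. Moreover, $\Lambda_n(t+1)\le C\Lambda_n(t)$ for all $t\ge1$ and all
large $n$.
\end{itemize}
Condition (L) holds in every pseudo-dimension. For $q<\infty$, take $b_n=0$ and
$H(a_n)=1/n$, and note that $H(2x)/H(x)$ is bounded on $(0,\infty)$. For
$q=\infty$, log-concavity gives
$\Lambda_n(t+1)/\Lambda_n(t)\le\Lambda_n(1)/\Lambda_n(0)$ for $t\ge0$.

The Poisson weighted infinite tree $\cT$ has a root $\rt$, and each vertex $v$
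has children $v.1,v.2,\dots$ The weights $\xi_i^v=w(v,v.i)$ are the points of a
Poisson process with mean measure $d\Lambda$, independently for different $v$.
We root $\Knn$ at a uniform vertex, also called $\rt$. By \emph{local
convergence} we mean the following: for every $r$ and every continuity point
$R$ of $\Lambda$, the ball of radius $r$ around the root in the subgraph of
edges of weight at most $R$ converges, together with its weights and any other
marks. In $\Knn$ this subgraph is a bipartite Erd\H os--R\'enyi graph of mean
degree $\Lambda_n(R)$. Hence (L) implies that $\Knn\to\cT$ locally in law. We
shall use three standard facts; see \cite{AS,AL} for background.

\emph{Rare vertices.} A random vertex set of expected density $\eps$ in $\Knn$
meets the above ball with probability at most $C(r,R)\sqrt\eps$. This follows
by double counting and Cauchy--Schwarz, since the size of the ball has bounded
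second moment.

\emph{Mass transport.} Every local limit of uniformly rooted finite marked
graphs satisfies $\E\sum_vg(\rt,v)=\E\sum_vg(v,\rt)$ for all non-negative
isomorphism-invariant $g$. In particular, a property that holds almost surely
at the root holds almost surely at every vertex.

\emph{Mecke's formula.} The expectation of a sum over the edges at the root of
$\cT$ is obtained by joining two independent copies of $\cT$ by an edge of
weight $t$, and integrating against $d\Lambda(t)$.

Let $X_k(v)$ be the message from $v$ to its parent in $\cT$. Thus $X_0(v)=0$
and
\begin{equation}\label{eq:rec}
X_{k+1}(v)=\min_{i}\{\xi_i^v-X_k(v.i)\}.
\end{equation}
We use the same formula at the root, and write $X_k=X_k(\rt)$. The numbers
$\xi_i^v-X_k(v.i)$ form a Poisson process, so
\begin{equation}\label{eq:law}
\P(X_{k+1}>x)=\exp\big(-\E\,\Lambda(x+X_k)\big).
\end{equation}
The same formula applies to any i.i.d.\ values at the children that are
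independent of $(\xi_i^v)_i$.

\section{First step: from the complete graph to the tree.}\label{sec:step1}

The difficulty in passing to the limit is that an expensive edge could carry a
large message. The next lemma, proved in Appendix \ref{app:A}, excludes this.
It replaces the estimate for which \cite{SS} needed A2.

\begin{lemma}[Expensive edges are irrelevant]\label{lm:far}
Assume {\rm(L)}, and fix $k\ge0$ and $x\in\R$. Then
$\E\,\Lambda(x+X_k)<\infty$, so the minima defining BP on $\cT$ are attained.
On $\Knn$,
\[
\limsup_{n\to\infty}\P\big(\exists u\sim\rt:\ w(u,\rt)>R,\
w(u,\rt)-\msg u\rt k\le x\big)\xrightarrow[R\to\infty]{}0.
\]
\end{lemma}

\begin{theorem}[Local limit of BP]\label{th:local}
Assume {\rm(L)}, and couple the graphs so that $\Knn\to\cT$ almost surely. For
every $k$ and every oriented edge of $\cT$, the corresponding time-$k$ message
on $\Knn$ converges in probability to the one on $\cT$. If $\Lambda$ is
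continuous, then also $\P(\pi_n^k(\rt)=\pi_\cT^k(\rt))\to1$.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial. Assume the first claim at time $k$, and consider the
minimum defining $\msg vu{k+1}$. Choose $x$ large, and then a large continuity
point $R$. With probability close to $1$, the minimum on $\cT$ is less than $x$
and is attained on an edge of weight at most $R$. By induction, the minimum
over such edges in $\Knn$ converges in probability to its counterpart on $\cT$.
By Lemma \ref{lm:far} and the fact on rare vertices, all other terms in $\Knn$
exceed $x$ with probability close to $1$. This proves the first claim. If
$\Lambda$ is continuous, there are almost surely no ties at the root of $\cT$,
and the second claim follows from \eqref{eq:edge}.
\end{proof}

\section{Second step: the exact rate on the tree.}\label{sec:step2}

In this section and the next, $\Lambda(t)$ is $t_+^q$ or $e^t$, and
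$\lambda=\Lambda'$. Define
\[
Kg(x)=\int_\R\lambda(x+y)g(y)\,dy .
\]
If $G$ is the tail function of $Y$, then $KG(x)=\E\,\Lambda(x+Y)$. So one step
of \eqref{eq:rec} acts on tail functions by $TG=e^{-KG}$, and \eqref{eq:cavity}
says that $F=e^{-V}$ is a fixed point of $T$. The lemmas of this section are
proved in Appendix \ref{app:B}.

\begin{lemma}[The cavity equation]\label{lm:cavity}
Equation \eqref{eq:cavity} has a solution. For any solution, $V$ is finite and
$C^1$, and the density $f=V'F$ satisfies $V'=Kf>0$. If $q=\infty$, then
$V(x)=e^x$. If $q<\infty$, then $V$ and $V'$ decay faster than any power at
$-\infty$, and
\[
V(x)=x^q+O(x^{q-1}),\qquad V'(x)\sim qx^{q-1}\qquad(x\to+\infty).
\]
\end{lemma}

Fix a solution $F$. We write $X$ for a variable with this tail function.

\subsection{Exponential convergence in law.}

As in \cite{SS}, we trap the law of $X_k$ between two translates of $F$. We
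need in addition that the distance between them shrinks geometrically.

\begin{theorem}\label{th:weak}
There are $\gamma\in\R$, $\theta\in(0,1)$ and $C$ such that, for $k\ge2$, the
tail function $F_k$ of $Y_k=X_k-(-1)^k\gamma$ satisfies
\[
F(x+C\theta^k)\le F_k(x)\le F(x-C\theta^k)\qquad(x\in\R).
\]
\end{theorem}

The limit laws of $X_{2k}$ and $X_{2k+1}$ thus determine both $\gamma$ and $F$.
In particular, the solution of \eqref{eq:cavity} is unique.

\begin{proof}
If $q=\infty$, then $X_k$ has tail $F$ for all $k\ge1$. Let $q<\infty$. Say
that a tail function $G$ \emph{lies in} $[a,b]$ if
$F(\cdot-a)\le G\le F(\cdot-b)$. The map $T$ reverses both order and
translations, so $TG$ then lies in $[-b,-a]$, and $T^2G$ lies in $[a,b]$.

We first show that the tail of $X_2$ lies in a bounded interval. Let $e^{-W_i}$
be the tail of $X_i$, so that $W_1=\Lambda$ and $W_2=K(e^{-W_1})$. Both
functions are $x^q+O(x^{q-1})$ at $+\infty$; see \eqref{eq:moment} in Appendix
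\ref{app:B}. Hence there are $C$ and $x_0$ such that
\begin{equation}\label{eq:sandwich}
V(x-C)\le W_i(x)\le V(x+C)
\end{equation}
for $i=1,2$ and $x\ge x_0$. The value $Kg(x)$ depends only on $g$ on
$(-x,\infty)$. So \eqref{eq:sandwich} for $i=1$ and $x\ge x_0$ implies
\eqref{eq:sandwich} for $i=2$ and $x\le-x_0$. On $[-x_0,x_0]$, the function
$W_2$ is bounded away from $0$ and $\infty$. After increasing $C$, we have
\eqref{eq:sandwich} for $i=2$ and all $x$.

Now suppose that $G$ lies in $[a,b]$, with $\omega=b-a\le M$. We claim that
$T^2G$ lies in a subinterval of length $(1-c)\omega$, where $c$ depends only on
$M$ and $q$. The theorem follows, with $\gamma$ the common point of the
resulting nested intervals.

Let $I=[2,M+3]$. For $x\ge-1$, we have $\lambda(x+y)\ge c(2+x)^{q-1}$ for
$y\in I$, and $V'\le C(2+x)^{q-1}$ on $[x-1,x+1]$. Therefore, for $0\le h\le M$
and any tail function $G'$,
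\begin{equation}\label{eq:gain}
\begin{aligned}
G'\ge F,\ \textstyle\int_I(G'-F)\ge h\ &\Longrightarrow\
KG'(x)\ge V(x+ch)\text{ for }x\ge-1,\\
G'\le F,\ \textstyle\int_I(F-G')\ge h\ &\Longrightarrow\
KG'(x)\le V(x-ch)\text{ for }x\ge-1.
\end{aligned}
\end{equation}
Put $G_1=G(\cdot+a)\ge F$ and $G_2=G(\cdot+b)\le F$. Then
\[
\int_I(G_1-F)+\int_I(F-G_2)\ \ge\
\int_{M+2}^{M+3}\big(F(y-\omega)-F(y)\big)\,dy\ \ge\ \omega\min_If .
\]
Suppose that the first integral is the larger one. Then $TG_1\le F$ everywhere,
and \eqref{eq:gain} gives $TG_1\le F(\cdot+c_1\omega)$ on $[-1,\infty)$. For
$x\le1$, this yields $K(TG_1)(x)\le V(x-c_1\omega)$ directly. For $x\ge-1$, the
second line of \eqref{eq:gain} yields $K(TG_1)(x)\le V(x-c_2\omega)$. Hence
$T^2G$ lies in $[a+c\omega,b]$. If the second integral is the larger one, the
same argument applied to $G_2$, with the inequalities reversed, shows that
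$T^2G$ lies in $[a,b-c\omega]$.
\end{proof}

\subsection{The bivariate recursion and its scaling limit.}

By Kolmogorov's extension theorem, $\cT$ carries a stationary solution $(X(v))$
of \eqref{eq:rec}. That is, $X(v)=\min_i\{\xi_i^v-X(v.i)\}$, and the variables
at each depth are i.i.d.\ with tail $F$ and independent of the weights above
them. From now on $X=X(\rt)$, so that $X$ and $Y_k$ are defined on the same
tree. We measure their discrepancy by
\[
\delta_{k,s}(x)=\P(X\le x<Y_k-s),\qquad
\bar\delta_{k,s}(x)=\P(Y_k-s\le x<X)\qquad(s\in\R).
\]
Clearly
\begin{equation}\label{eq:diff}
\delta_{k,s}-\bar\delta_{k,s}=F_k(\cdot+s)-F .
\end{equation}
The variables $Y_k(v)=X_k(v)-(-1)^k\gamma$ also satisfy \eqref{eq:rec}. Hence
\[
\min(X,\,Y_{k+1}+s)=\min_i\big\{\xi_i^\rt-\max(X(i),\,Y_k(i)-s)\big\}.
\]
The maximum on the right has tail
$F+\delta_{k,s}=F_k(\cdot+s)+\bar\delta_{k,s}$. Applying $T$, we obtain
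\begin{equation}\label{eq:biv}
\bar\delta_{k+1,-s}=F\,\big(1-e^{-K\delta_{k,s}}\big),\qquad
\delta_{k+1,-s}=F_{k+1}(\cdot-s)\,\big(1-e^{-K\bar\delta_{k,s}}\big).
\end{equation}
A closed recursion of this kind, for two stationary copies with $q=1$ and
$s=0$, is the basis of Bandyopadhyay's proof of endogeny \cite{B}. By letting
$s$ vary we shall recover the whole law of $Y_k-X$.

Let $\cH$ be the Hilbert space with inner product $(g,h)=\int gh/F$ and norm
$\|\cdot\|$. The linear part of \eqref{eq:biv} is the operator $Sg=F\,Kg$.

\begin{lemma}[The linearized operator]\label{lm:op}
\begin{enumerate}
\item[(i)] The function $x\mapsto\sup_{|t|\le1/2}f(x+t)$ belongs to $\cH$.
\item[(ii)] $\E[Kg(X)^2]\le C\|g\|^2$ for all $g\in\cH$.
\item[(iii)] $S$ is compact and self-adjoint on $\cH$, and $Sf=f$. There is
$\theta<1$ such that $\|Sg\|\le\theta\|g\|$ whenever $(g,f)=0$.
\end{enumerate}
\end{lemma}

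We take the same $\theta$ here and in Theorem \ref{th:weak}. Put
\[
\kappa=\|f\|^2=\E V'(X),\qquad\beta=\E[V'(X)^2],\qquad\nu=\frac\beta{2\kappa},
\]
and
\[
\varphi(z)=z-1+e^{-z},\qquad g_s=F(\cdot+s)-F,\qquad\psi(s)=(g_s,f).
\]
By (i), the map $s\mapsto g_s\in\cH$ is Lipschitz on $[-\frac12,\frac12]$, with
derivative $-f$ at $0$. Fix $k_0\ge2$ so large that the shift in Theorem
\ref{th:weak} is at most $\frac14$ for $k\ge k_0$. Let $k\ge k_0$ and
$|s|\le\frac14$. Then $F_k(\cdot+s)-F=g_s+O(\theta^k)$ in $\cH$. Also
$\bar\delta_{k,s}^2/F\le\bar\delta_{k,s}\le\min(F,1-F_k(\cdot+s))$, which is
integrable. So $\bar\delta_{k,s}$ and $\delta_{k,s}$ belong to $\cH$. Since
$|\delta_{k,s}-\delta_{k,0}|\le|F_k(\cdot+s)-F_k|$, we have
\begin{equation}\label{eq:lip}
\|\delta_{k,s}-\delta_{k,0}\|\le C(|s|+\theta^k).
\end{equation}
Define
\[
m_{k,s}=(\delta_{k,s},f)=\E\big(V(Y_k-s)-V(X)\big)_+ .
\]
Note that $\E\,Kg(X)=(Sg,f)=(g,f)$ for $g\in\cH$. From \eqref{eq:diff} and the
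first half of \eqref{eq:biv} we get
\begin{align}
\delta_{k+1,-s}&=S\delta_{k,s}-F\varphi(K\delta_{k,s})+g_{-s}+O(\theta^k)
\quad\text{in }\cH,\label{eq:drec}\\
m_{k+1,-s}&=m_{k,s}-\E\,\varphi\big(K\delta_{k,s}(X)\big)+\psi(-s)+O(\theta^k).
\label{eq:mrec}
\end{align}
For $s=0$, the mass $m_{k,0}$ is conserved to first order and is lost only
through the quadratic term $\varphi$. This is the source of the rate $1/k$.

\begin{lemma}[Order of magnitude]\label{lm:order}
For all large $k$, $\|\delta_{k,0}\|\le C/k$ and $m_{k,0}\ge c/k$.
\end{lemma}

\begin{proposition}\label{pr:scaling}
Let $A(\sigma)=\sigma/(e^{\nu\sigma}-1)$, with $A(0)=1/\nu$. For every
$\sigma\in\R$, as $k\to\infty$,
\[
k\,\delta_{k,\sigma/k}\to A(\sigma)f\quad\text{and}\quad
k\,\bar\delta_{k,\sigma/k}\to A(-\sigma)f\qquad\text{in }\cH .
\]
Moreover, $(X,\,k(Y_k-X))$ converges in law to $(X,D)$, where $D$ is
independent of $X$ and has density $A''$.
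\end{proposition}

\begin{proof}
For $z\ge0$ we have $0\le\varphi(z)\le\min(z,z^2/2)$, and
$\varphi(z)\sim z^2/2$ at $0$. Dominated convergence along subsequences
therefore gives the following. If $Z_N\ge0$, the numbers $r_N$ are bounded, and
$NZ_N(X)-r_NV'(X)\to0$ in $L^2$, then
\begin{equation}\label{eq:quad}
N^2\,\E\,\varphi(Z_N(X))-\beta r_N^2/2\to0 .
\end{equation}
We first apply this to $\psi$. Since $Kg_s=V(\cdot-s)-V$, we have
$g_{-s}=F(e^{-Kg_s}-1)$. Hence $\psi(s)+\psi(-s)=\E\,\varphi(Kg_s(X))$. The
left side is even in $s$, so we may take $s<0$. Then $Kg_s\ge0$, and
$Kg_s(X)/|s|\to V'(X)$ in $L^2$ by Lemma \ref{lm:op}(ii). Thus, as $s\to0$,
\begin{equation}\label{eq:psi}
\psi(s)=-\kappa s+o(s),\qquad\psi(s)+\psi(-s)=\beta s^2/2+o(s^2).
\end{equation}

Fix $\sigma$, let $N\to\infty$, and put $s=\sigma/N$. Write
\[
\delta_k:=\delta_{k,(-1)^{N-k}s}=r_kf+\delta_k^\perp,\qquad
(\delta_k^\perp,f)=0 .
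\]
The estimates below are uniform over $\eps N\le k\le N$, for each fixed
$\eps>0$. By Lemma \ref{lm:order} and \eqref{eq:lip}, $\|\delta_k\|=O(1/N)$.
Since $S$ is compact, the functions $NFK\delta_k$ form a relatively compact
subset of $\cH$. Along any sequence of them that converges in $\cH$ and almost
everywhere, $K\delta_k\to0$ almost everywhere, and so
\[
0\le NF\varphi(K\delta_k)\le NFK\delta_k\,\min(1,K\delta_k)\to0
\quad\text{in }\cH .
\]
Hence $\|F\varphi(K\delta_k)\|=o(1/N)$. Also $g_{\pm s}=\mp sf+o(1/N)$.
Projecting \eqref{eq:drec} orthogonally to $f$ gives
$\|\delta_{k+1}^\perp\|\le\theta\|\delta_k^\perp\|+o(1/N)$. Iterating from time
$\eps N/2$, we find that $\|\delta_k^\perp\|=o(1/N)$.

By Lemma \ref{lm:op}(ii) and \eqref{eq:quad}, it follows that
$\E\,\varphi(K\delta_k(X))=\beta r_k^2/2+o(N^{-2})$. Let $N-k$ be even. Then
\eqref{eq:mrec} and \eqref{eq:psi} give $r_{k+1}=r_k+s+o(1/N)$, and
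\[
r_{k+2}-r_k=\frac\beta{2\kappa}\big(s^2-r_k^2-(r_k+s)^2\big)+o(N^{-2})
=-2\nu\,r_k(r_k+s)+o(N^{-2}).
\]
Interpolate the values $Nr_k$ linearly between the times $t=k/N$ with $N-k$
even. The resulting functions are uniformly bounded and uniformly Lipschitz on
each $[\eps,1]$. Every limit point $r(t)$ solves
\[
r'=-\nu\,r(r+\sigma)\qquad\text{on }(0,1].
\]
By Lemma \ref{lm:order} and \eqref{eq:lip}, $r(t)\ge c/t-C|\sigma|$. So $1/r$
solves the linear equation $(1/r)'=\nu+\nu\sigma/r$ and vanishes at $0^+$. This
forces $r(1)=A(\sigma)$, which proves the first limit. The second follows from
\eqref{eq:diff}, because $A(\sigma)+\sigma=A(-\sigma)$.

Finally, let $h\ge0$ be continuous with compact support. For
$\sigma_1<\sigma_2$, Fubini's theorem gives
\[
\int_{\sigma_1}^{\sigma_2}
\E\big[h(Y_k-\tfrac\sigma k);\,k(Y_k-X)\ge\sigma\big]\,d\sigma
=k\int h\,(\delta_{k,\sigma_1/k}-\delta_{k,\sigma_2/k})
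\to\big(A(\sigma_1)-A(\sigma_2)\big)\E h(X).
\]
By uniform continuity we may replace $h(Y_k-\sigma/k)$ by $h(Y_k)$. The
integrand is then monotone in $\sigma$, so
$\E[h(Y_k);\,k(Y_k-X)\ge\sigma]\to-A'(\sigma)\,\E h(X)$ for every $\sigma$. Now
$Y_k\to X$ in law, and $-A'$ has limits $1$ at $-\infty$ and $0$ at $+\infty$.
Hence $(Y_k,k(Y_k-X))\to(X,D)$ in law. In particular $Y_k-X\to0$ in
probability, and the last claim follows.
\end{proof}

\subsection{The probability of a wrong decision.}

Let $\pi^*_\cT(\rt)=\argmin_i\{\xi^\rt_i-X(i)\}$.

\begin{theorem}[Error of BP on $\cT$]\label{th:tree}
The variable $X$ is a measurable function of the weights of $\cT$, and
\[
k\,\P\big(\pi^k_\cT(\rt)\ne\pi^*_\cT(\rt)\big)\xrightarrow[k\to\infty]{}c_q .
\]
\end{theorem}

\begin{proof}
The first claim holds because $Y_k\to X$ in probability. Let $(X',Y')$ be an
independent copy of $(X,Y_{k+1})$. The probability $e_k$ of an error is the
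expected number of children that are chosen by $\pi^k_\cT$ and not by
$\pi^*_\cT$. By Mecke's formula,
\[
e_k=\E\int\one_{\{X+X'<t<Y_k+Y'\}}\,d\Lambda(t)
=\E\big(\Lambda(Y_k+Y')-\Lambda(X+X')\big)_+ .
\]
Given $X'=x$ and $Y'=x-s$, the last expectation equals $K\delta_{k,s}(x)$.
Write $V_{k+1}=-\log F_{k+1}=KF_k$. By \eqref{eq:diff},
$K\delta_{k,s}(x)-K\bar\delta_{k,s}(x)=V_{k+1}(x-s)-V(x)$. Therefore
\begin{equation}\label{eq:split}
k\,e_k=k\,\E\big(V_{k+1}(Y')-V(X')\big)_++\E\,Q_k\big(X',k(X'-Y')\big),
\end{equation}
where
$Q_k(x,\sigma)=k\min\big(K\delta_{k,\sigma/k}(x),K\bar\delta_{k,\sigma/k}(x)\big)$.

By Theorem \ref{th:weak}, the first expectation in \eqref{eq:split} lies
between the two numbers $m_{k+1,\pm C\theta^k}$. By \eqref{eq:lip} and
Proposition \ref{pr:scaling}, the first term thus tends to $\kappa A(0)$.

For the second term, Proposition \ref{pr:scaling} and Lemma \ref{lm:op}(ii)
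show that, for each $\sigma$,
\[
kK\delta_{k,\sigma/k}(X')\to A(\sigma)V'(X'),\qquad
kK\bar\delta_{k,\sigma/k}(X')\to A(-\sigma)V'(X')\qquad\text{in }L^1 .
\]
The first of these quantities decreases with $\sigma$ and the second increases.
The function $A$ is continuous and decreases to $0$ at $+\infty$. Comparing
with a finite grid of values of $\sigma$, we obtain
\[
\E\sup_{\sigma\in\R}\big|Q_k(X',\sigma)-A(|\sigma|)V'(X')\big|\to0 .
\]
The function $A(|\cdot|)$ is bounded and continuous, and $V'(X')$ has a fixed
integrable law. By the last part of Proposition \ref{pr:scaling}, the second
term of \eqref{eq:split} tends to $\kappa\,\E A(|D|)$.

It remains to compute the limit. Let
$\alpha(\sigma)=\sigma/(e^\sigma-1)$, so that
$A(\sigma)=\alpha(\nu\sigma)/\nu$ and $\alpha''$ is even. We have shown that
\[
k\,e_k\to\frac\kappa\nu\Big(1+2\int_0^\infty\alpha\alpha''\Big).
\]
Writing $\alpha=\sum_{j\ge1}\sigma e^{-j\sigma}$ for $\sigma>0$ and comparing
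coefficients, one checks that
\[
6\alpha\alpha''=\alpha-\sigma\,(\alpha+3\alpha'+2\alpha'')' .
\]
Now $\int_0^\infty\alpha=\zeta(2)$, $\alpha(0)=1$ and $\alpha'(0)=-\frac12$. An
integration by parts gives $6\int_0^\infty\alpha\alpha''=2\zeta(2)-2$. The
limit is therefore $\frac{2\kappa^2}\beta\cdot\frac{2\zeta(2)+1}3=c_q$.
\end{proof}

\section{Third step: back to the optimal matching.}\label{sec:step3}

By Theorem \ref{th:tree}, $X$ is a function of the rooted weighted tree. For an
oriented edge $(u,v)$ of $\cT$, delete the edge and apply this function to the
component of $u$, rooted at $u$. Call the result $\msg uv*$. These messages
are a fixed point of the BP update. This holds at the root by Mecke's formula,
and then everywhere by mass transport. In the same way, the numbers
$w(u,v)-\msg uv*$, $u\sim v$, are almost surely distinct at every vertex $v$.
Let $x_1(v)<x_2(v)$ be the two smallest, and let $\pi^*_\cT(v)$ be the neighbor
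that attains $x_1(v)$. Put
\[
p(v)=\tfrac12\big(x_1(v)+x_2(v)\big),
\]
and call an edge \emph{tight} if $w(u,v)=p(u)+p(v)$.

We compare $\pi^*_\cT$ with another matching along alternating paths, an idea
due to Aldous \cite{A01}. The chain of successive minimizers used below also
appears in \cite{W,L}.

\begin{lemma}\label{lm:tight}
Almost surely, $\pi^*_\cT$ is a perfect matching, its edges are tight, and
$w(u,v)\ge p(u)+p(v)$ on every edge. Moreover, there is no infinite path
$\rt=v_0,v_1,\dots$ of tight edges with $v_{2j+1}=\pi^*_\cT(v_{2j})$ for all
$j$.
\end{lemma}

\begin{proof}
We have $\pi^*_\cT(v)=u$ exactly when $w(u,v)<\msg uv*+\msg vu*$. This
condition is symmetric, so $\pi^*_\cT$ is a perfect matching. The message
$\msg uv*$ equals $x_2(u)$ if $v=\pi^*_\cT(u)$, and $x_1(u)$ otherwise. Hence
every edge satisfies
\[
w(u,v)\ge x_1(u)+x_2(v),\qquad w(u,v)\ge x_2(u)+x_1(v),
\]
with two equalities on the matching. Adding these proves the first sentence.

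On a tight edge both are equalities. So $x_2-x_1$ takes the same value at the
two ends, and if the edge is unmatched, each end is the second choice of the
other. Consider a path as in the statement, and let $g=x_2(\rt)-x_1(\rt)>0$.
Then, for every $j$, the vertex $v_{j+1}$ is the child that attains the minimum
$X(v_j)$. For even $j$, every other child exceeds this minimum by at least $g$.

Now follow the minimizing children from the root, whether or not the edges are
tight. By the Poisson structure, the values $X(v_j)$ form a Markov chain with
transition density $\lambda(x+y)f(y)/V'(x)$. Given the chain, the gaps between
the two best children of the $v_j$ are independent. The gap at $v_j$ exceeds
$h$ with probability $\exp\big(V(X(v_j))-V(X(v_j)+h)\big)$. The chain is
reversible for the probability density $V'f/\kappa$, which is equivalent to the
law of $X$. By Poincar\'e recurrence, $X(v_{2j})$ almost surely returns
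infinitely often to some compact set. Since $V'>0$, the gaps at even times have
infimum $0$ almost surely. This excludes the path.
\end{proof}

\begin{theorem}[Local limit of the optimum]\label{th:opt}
If $H$ has pseudo-dimension $q\in(0,\infty]$, then
$(\Knn,\pi_n^*)\to(\cT,\pi^*_\cT)$ locally in law.
\end{theorem}

\begin{proof}
By linear programming duality, there are numbers $y(v)$ such that
$y(u)+y(v)\le w(u,v)$ on every edge of $\Knn$, with equality on $\pi_n^*$. By
adding a constant on the rows and subtracting it on the columns, we arrange
that $0$ is a median of $y$ on the columns.

We first show that the laws of $y(\rt)$ are tight. Fix $\eps<\frac14$, and
choose $R>0$ with $\eps^2\Lambda(R)>2$ and $\Lambda(-R)<\eps$. With probability
tending to $1$:
\begin{enumerate}
\item[(a)] any set of at least $\eps n$ rows and any set of at least $\eps n$
columns are joined by an edge of weight at most $R$;
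\item[(b)] at most $\eps n$ edges have weight less than $-R$.
\end{enumerate}
Indeed, (a) fails with probability at most $4^n\exp(-\eps^2n\Lambda_n(R))$, and
(b) follows from Chebyshev's inequality. Half of the columns have $y\ge0$, so
by (a) fewer than $\eps n$ rows have $y>R$. Half of the columns have $y\le0$,
so by (b) at least $n/4$ of their partners have $y\ge-R$. By (a) again, fewer
than $\eps n$ columns have $y>2R$. Finally, a vertex with $y<-3R$ is matched
either to a vertex with $y>2R$ or through an edge of weight less than $-R$. So
all but $6\eps n$ vertices have $|y|\le3R$. This proves tightness for $y(\rt)$,
and hence also for $w(\rt,\pi_n^*(\rt))=y(\rt)+y(\pi_n^*(\rt))$.

By the fact on rare vertices, every subsequence has a further subsequence along
which $\Knn$, marked with its two sides, with $y$ and with $\pi_n^*$, converges
locally in law. The limit is $\cT$ with a bipartition, real marks $y$ and a
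perfect matching $\pi$. It satisfies $y(u)+y(v)\le w(u,v)$ on every edge, with
equality on $\pi$. We must show that $\pi=\pi^*_\cT$.

Let $\Delta=y-p$ on the rows and $\Delta=p-y$ on the columns. For every row
$u$, Lemma \ref{lm:tight} gives
\[
\Delta(u)-\Delta(\pi(u))=w(u,\pi(u))-p(u)-p(\pi(u))\ge0,\qquad
\Delta(u)-\Delta(\pi^*_\cT(u))\le0 .
\]
By mass transport, the quantity
\[
\E\big[\arctan\Delta(\rt)-\arctan\Delta(\pi'(\rt));\ \rt\text{ is a row}\big]
\]
is the same for $\pi'=\pi$ and for $\pi'=\pi^*_\cT$. Indeed, in both cases the
subtracted term contributes $\E[\arctan\Delta(\rt);\,\rt\text{ is a column}]$.
The quantity is non-negative in the first case and non-positive in the second,
so it is $0$. Thus every edge of $\pi$ is tight, almost surely. If
$\pi(\rt)\ne\pi^*_\cT(\rt)$, then following $\pi^*_\cT$ and $\pi$ in turn
produces a path that Lemma \ref{lm:tight} forbids. So the two matchings agree
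at the root, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Realize the convergence in Theorem \ref{th:opt} almost surely, and apply
Theorem \ref{th:local}. Since the root is uniform,
\[
\E\,d(\pi_n^k,\pi_n^*)=\P\big(\pi_n^k(\rt)\ne\pi_n^*(\rt)\big)
\xrightarrow[n\to\infty]{}\P\big(\pi^k_\cT(\rt)\ne\pi^*_\cT(\rt)\big).
\]
Theorem \ref{th:tree} completes the proof.
\end{proof}

\section{A distribution for which BP fails.}\label{sec:counter}

We construct weights whose smallest values concentrate near a lattice. On the
limiting tree, the law of the messages will sit exactly at an unstable fixed
point, so that the messages themselves never settle.

For $\rho>1$ and $u>0$, let $\mu_u$ be the law on $\Z$ with tail function
$j\mapsto e^{-u\rho^j}$. Put
\[
\Phi(u)=\sum_{j\in\Z}\rho^j\mu_u(j)=(\rho-1)\sum_{j\in\Z}\rho^je^{-u\rho^j}.
\]
This function decreases from $\infty$ to $0$. Let $u_*$ solve $\Phi(u_*)=1$.

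\begin{lemma}\label{lm:rho}
There is $\rho>1$ such that $-u_*\Phi'(u_*)>1$.
\end{lemma}

\begin{proof}
Write $\rho=e^L$ and $\tau=2\pi/L$, and let $\Psi(y)=e^y\Phi(e^y)$ and
$y_*=\log u_*$. We need $\Psi'(y_*)<0$. By Poisson summation,
\[
\Psi(y)=\frac{e^L-1}L\sum_{m\in\Z}\Gamma(1-im\tau)e^{im\tau y}.
\]
Let $\tau\to\infty$, and recall that $|\Gamma(1-it)|^2=\pi t/\sinh(\pi t)$. The
equation $e^{y_*}=\Psi(y_*)$ gives $y_*=L/2+O(L^2)$, so $e^{i\tau y_*}\to-1$.
The terms $m=\pm1$ dominate the derivative, and we get
\[
\Psi'(y_*)=2\tau\,\frac{e^L-1}L
\Big(\operatorname{Im}\Gamma(1-i\tau)+o\big(|\Gamma(1-i\tau)|\big)\Big).
\]
By Stirling's formula, the continuous argument of $\Gamma(1-i\tau)$ tends to
$-\infty$. So $\Gamma(1-i\tau)=-i|\Gamma(1-i\tau)|$ for some arbitrarily large
$\tau$, and then $\Psi'(y_*)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Fix $\rho$ as in Lemma \ref{lm:rho}. Let $J$ be geometric, with
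$\P(J\ge j)=\rho^{1-j}$ for integers $j\ge1$, and let $U$ be independent and
uniform on $[0,1]$. Let $H$ be the distribution function of
\[
\frac1{J+U/J}.
\]
Given $J=j$, this variable has a density bounded by $j(j+1)^2$. So $H$ has a
bounded density on $[0,1]$. Consider the sizes $n=\lfloor u_*\rho^{m-1}\rfloor$,
$m\to\infty$, with $b_n=1/m$ and $a_n=1/m^2$. Since
$1/(b_n+a_nt)=m-t+O(1/m)$, we have for $t\notin\Z$
\[
\Lambda_n(t)\to\Lambda(t):=u_*\rho^{\lfloor t\rfloor}.
\]
Also $\rho^{-1/x}\le H(x)\le\rho^{2-1/x}$ for $x>0$, which gives
$\Lambda_n(t+1)\le\rho^3\Lambda_n(t)$ for $t\ge0$. Thus (L) holds along these
sizes.

On the tree, \eqref{eq:law} shows that i.i.d.\ integer values distributed as
$Y$ at the children produce the law $\mu_{u_*\E\rho^Y}$ at the parent. Hence
$\E\rho^{X_k}=1$ for all $k\ge0$, and $X_k$ has law $\mu_{u_*}$ for all
$k\ge1$. Put
\[
z_k=\E\big(\rho^{X_k}-\rho^{X_{k+1}}\big)_+
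=\E\big(\rho^{X_{k+1}}-\rho^{X_k}\big)_+
=\E\rho^{\max(X_k,X_{k+1})}-1
=1-\E\rho^{\min(X_k,X_{k+1})}.
\]
The values $\max(X_k,X_{k+1})$ at the children produce $\min(X_{k+1},X_{k+2})$
at the parent. Therefore
\[
z_{k+1}=1-\Phi\big(u_*(1+z_k)\big).
\]
The map on the right is increasing in $z_k$, fixes $0$, and has slope greater
than $1$ there. Since $z_0>0$, we conclude that $\inf_kz_k>0$.

The variables $\rho^{X_k}$ are bounded in $L^2$. By Cauchy--Schwarz,
$\P(X_k>X_{k+1})$ and $\P(X_k<X_{k+1})$ are bounded below, uniformly in $k$. By
tightness, this remains true if we also require $|X_k|,|X_{k+1}|\le M$, for a
large enough constant $M$.

Call a child $u$ of the root \emph{inconsistent} if
\[
\msg\rt uk+\msg u\rt{k+1}<w(u,\rt)<\msg u\rt k+\msg\rt u{k+1}.
\]
By \eqref{eq:edge}, this implies $\pi^k(\rt)=u$ and $\pi^k(u)\ne\rt$. In
particular, there is at most one such child. By Mecke's formula, the
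probability that there is one equals the expected $d\Lambda$-measure of the
open interval
\[
(X_k'+X_{k+1},\ X_k+X'_{k+1}),
\]
where the primes denote an independent copy. Suppose that $X_k>X_{k+1}$ and
$X_k'<X_{k+1}'$, and that all four values lie in $[-M,M]$. Then the interval
contains an integer that is at least $-2M$. So an inconsistent child exists
with probability at least some $c>0$ that does not depend on $k$.

The inequalities above are strict. Theorem \ref{th:local} thus gives
$\liminf\P\big(\pi_n^k(\pi_n^k(\rt))\ne\rt\big)\ge c$ along our sizes. If
$\pi_n^k(\pi_n^k(v))\ne v$, then BP is wrong at $v$ or at $\pi_n^*(v)$. Hence
$\limsup_n\E\,d(\pi_n^k,\pi_n^*)\ge c/2$ for every $k$.
\end{proof}

\section{Conclusion.}

In every pseudo-dimension, BP needs $(c_q+o(1))/\eps$ iterations to get all but
a fraction $\eps$ of a large random assignment right, and $c_q$ is always less
than $3$. The upper tail of the costs plays no role, while some regularity of
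the lower tail is necessary. As in \cite{SS}, our statements let $n\to\infty$
before $k\to\infty$. We have not proved a bound of order $1/k$ that holds for
all $n$ and $k$ at once. Whether such a bound holds, say for exponential costs,
is left open.

\appendix

\section{Proof of Lemma \ref{lm:far}.}\label{app:A}

We start with a tail estimate. Suppose that $M\ge0$ and that
$\P(B>t)\le e^{-c\Lambda_n(t-M)}$ for all $t$. Then
$\P(\Lambda_n(B-M-1)>z)\le e^{-cz}$ for $z>0$. By (L), we have
$\Lambda_n(x+B)\le C(x,M)\,\Lambda_n(B-M-1)$ when $B\ge M+2$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:tail}
\E\big[\Lambda_n(x+B);\,B>R\big]\le C(x,M,c)\,e^{-c\Lambda_n(R-M)/2}
\qquad(R\ge M+2).
\end{equation}
The same holds with $\Lambda$ in place of $\Lambda_n$. If
$\P(X_k\ge-M)\ge\frac12$, then \eqref{eq:law} shows that this estimate applies
to $B=X_{k+1}$. The first claim of the lemma follows by induction on $k$.

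For the second claim, we bound the messages into the root by variables that are
independent of the edges at the root. By symmetry, assume that the root is a
fixed column. The case $k=0$ is trivial. For $k\ge1$, split the other columns
into groups $\mathcal C_1,\dots,\mathcal C_k$, each of size at least $n/(2k)$.
For a row $i$, define $B_0(i)=0$ and
\[
B_l(i)=\min_{u\in\mathcal C_l}\{w(i,u)-D_l(u,i)\}\qquad(1\le l\le k),
\]
where
\[
D_1(u,i)=0,\qquad D_l(u,i)=\min_{j\ne i}\{w(j,u)-B_{l-2}(j)\}\quad(l\ge2).
\]
The vector $B_l$ depends only on the weights at the columns of
$\mathcal C_1\cup\dots\cup\mathcal C_l$. We claim that $\msg iul\le B_l(i)$ for
every column $u$ outside these groups. This is clear for $l\le1$. If it holds
for $l-2$, then $\msg ui{l-1}\ge D_l(u,i)$ for $u\in\mathcal C_l$, and so it
holds for $l$.

Put
\[
\Sigma_l(x,R)=\frac1n\sum_i\Lambda_n\big(x+B_l(i)\big)\one_{\{B_l(i)>R\}}.
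\]
Given $B_k$, the event in the lemma has probability at most $\Sigma_k(x,R-x)$.
So it suffices to prove that, for all $l\le k$, $x\in\R$ and $\eps>0$,
\begin{equation}\label{eq:ui}
\limsup_{n\to\infty}\P\big(\Sigma_l(x,R)>\eps\big)\xrightarrow[R\to\infty]{}0 .
\end{equation}
This is trivial for $l=0$. For $l=1$ it follows from \eqref{eq:tail} and
Markov's inequality, since $\P(B_1(i)>t)\le e^{-\Lambda_n(t)/(2k)}$.

Let $l\ge2$, assume \eqref{eq:ui} for $l-2$, and fix $\eta>0$. Choose $R_0$
such that $\Sigma_{l-2}(0,R_0)\le\frac14$ with probability at least $1-\eta$
for large $n$. Then choose $M\ge0$ such that $\Lambda_n(R_0-M)\le\frac14$ for
large $n$. Condition on a value of $B_{l-2}$ in that event. We have
\[
\frac1n\sum_j\Lambda_n\big(B_{l-2}(j)-M\big)\le\frac12 .
\]
By a union bound, each $u\in\mathcal C_l$ satisfies $D_l(u,i)>-M$ with
conditional probability at least $\frac12$. This event is independent of
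$w(i,u)$, and the columns of $\mathcal C_l$ are conditionally independent.
Hence
\[
\P\big(B_l(i)>t\mid B_{l-2}\big)
\le\Big(1-\frac{\Lambda_n(t-M)}{2n}\Big)^{|\mathcal C_l|}
\le e^{-\Lambda_n(t-M)/(4k)}.
\]
By \eqref{eq:tail} and Markov's inequality, the limit in \eqref{eq:ui} is at
most $\eta$. Since $\eta$ is arbitrary, the proof is complete.\qed

\section{Proofs of the lemmas in Section \ref{sec:step2}.}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lm:cavity}]
If $q=\infty$, the equation reads $V(x)=ue^x$ with $u=\E e^X=1/u$, so $u=1$.
Let $q<\infty$.

\emph{Existence.} We truncate the equation and then remove the truncation, as
in \cite{W,S}. For $\ell>0$, the map $G\mapsto\one_{(-\infty,\ell)}TG$ acts
continuously on the laws supported on $[-\ell,\ell]$. By the
Schauder--Tychonoff theorem it has a fixed point $F^\ell$. Let
$V^\ell=KF^\ell$, and let $X,X'$ be independent with tail $F^\ell$. Then
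$V^\ell(X)$ is a standard exponential variable truncated at $V^\ell(\ell)$. For
$0<x<\ell$,
\[
V^\ell(x)\ge\Lambda(2x)\,\P(X>x)=(2x)^qe^{-V^\ell(x)},
\]
so $V^\ell(x)\to\infty$ as $x\to\infty$, uniformly in $\ell>x$. Next, $X\le-x$
and $X+X'>0$ together imply $X'>x$. Hence
\[
\int_0^{V^\ell(-x)}te^{-t}dt=\E[\Lambda(X+X');\,X\le-x]
\le\E[\Lambda(X+X');\,X'>x]\le\int_{V^\ell(x)}^\infty te^{-t}dt .
\]
So $V^\ell(-x)\to0$, again uniformly, and the laws $F^\ell$ are tight. Choose
$M$ with $F^\ell(-M)\ge\frac12$ for all $\ell$. Then
\begin{equation}\label{eq:upper}
F^\ell(x)\le e^{-\Lambda(x-M)/2}.
\end{equation}
By dominated convergence, any weak limit point as $\ell\to\infty$ solves
\eqref{eq:cavity}.

\emph{Regularity.} Any solution satisfies a bound of the form \eqref{eq:upper},
for the same reason. So $V$ is finite and continuous, $F$ is positive, and $V$
decays faster than any power at $-\infty$. In particular $X$ has all moments.
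If $q\ge1$, then $V'(x)=\E\lambda(x+X)$ is continuous and also decays faster
than any power at $-\infty$.

If $q<1$, let $\omega(h)=\sup_x(V(x+h)-V(x))$, which is at most $h^q$. An
interval of length $h$ contains $X$ with probability at most $\omega(h)$.
Splitting the next integral at $t=\frac12$, we get
\[
V(x+h)-V(x)=\int_0^\infty\lambda(t)\,\P(t-x-h<X\le t-x)\,dt
\le2^{-q}\omega(h)+\lambda(\tfrac12)h .
\]
Thus $\omega(h)\le Ch$, and $X$ has a density $f\le CF$. It follows that
$V'=Kf$ is continuous and that $V'\le CV$.

In both cases $V'=Kf$, which is positive because $X$ is unbounded above. The
density $f=V'F$ decays faster than any power at $\pm\infty$. In
$V'(x)=\int\lambda(x+y)f(y)\,dy$, the range $y<-x/2$ contributes at most
$\Lambda(x/2)\sup_{y<-x/2}f(y)$. Dominated convergence on the remaining range
gives $V'(x)\sim\lambda(x)$ at $+\infty$. Finally, separating the cases
$|y|\le x/2$ and $|y|>x/2$, we have
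\begin{equation}\label{eq:moment}
|\Lambda(x+y)-x^q|\le Cx^{q-1}(1+|y|)^{q+1}\qquad(x\ge1,\ y\in\R).
\end{equation}
Taking $y=X$ and averaging gives $V(x)=x^q+O(x^{q-1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:op}]
For (i), only integrability at $+\infty$ needs checking. If $q<\infty$, it
follows from $V(x-\frac12)\sim V(x)\sim x^q$ and the polynomial bound on $V'$.
If $q=\infty$, it follows from $2e^{-1/2}>1$.

The map $g\mapsto g/\sqrt F$ is an isometry from $\cH$ onto $L^2(\R)$. Under
it, $S$ and the map $g\mapsto\sqrt f\,Kg$ become the integral operators on
$L^2(\R)$ with kernels
\[
\sqrt{F(x)}\,\lambda(x+y)\sqrt{F(y)}\qquad\text{and}\qquad
\sqrt{f(x)}\,\lambda(x+y)\sqrt{F(y)}.
\]
If $q=\infty$, both are bounded operators of rank one. If $q<\infty$, the
kernels vanish unless $x+y>0$, and then $\max(x,y)=\max(|x|,|y|)$. So both are
at most $C_m\lambda(x+y)(1+|x|+|y|)^{-m}$ for every $m$. The part where
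$x+y\ge\eps$ is Hilbert--Schmidt. The part where $x+y<\eps$ has norm at most
$C\Lambda(\eps)$, by Young's inequality. Hence both operators are compact. This
proves (ii), and shows that $S$ is compact and self-adjoint.

We have $Sf=FV'=f$, and the kernel of $S^2$ is positive everywhere. A compact
positive semidefinite operator with a positive kernel has its norm as a simple
eigenvalue, with a positive eigenfunction \cite[Theorem XIII.43]{RS}. That
eigenfunction is not orthogonal to $f$, so it is a multiple of $f$. Thus $S^2$
has norm less than $1$ on the orthogonal complement of $f$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:order}]
We drop the index $s=0$, and take $k\ge k_0$ unless stated otherwise.

\emph{Upper bound.} Since $\E K\delta_k(X)=m_k$, equation \eqref{eq:mrec} and
Jensen's inequality give
\[
m_{k+1}\le1-e^{-m_k}+C\theta^k\le\frac{m_k}{1+m_k/2}+C\theta^k .
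\]
If $B\ge4$ and $m_k\le B/k$, the right side is at most $B/(k+2)+C\theta^k$.
This is at most $B/(k+1)$ once $k$ exceeds a threshold that does not depend on
$B$. Hence $m_k=O(1/k)$. Next,
$0\le S\delta_k-F\varphi(K\delta_k)\le S\delta_k$. So \eqref{eq:drec} and Lemma
\ref{lm:op}(iii) give $\|\delta_{k+1}\|\le\theta\|\delta_k\|+Cm_k+C\theta^k$.
By iteration,
\begin{equation}\label{eq:norm}
\|\delta_k\|\le C\sum_{j=k_0}^{k-1}\theta^{k-j}m_j+Ck\theta^k=O(1/k).
\end{equation}

\emph{The decay is not exponential.} We show that $\limsup_km_k^{1/k}\ge1$.
Since $Y_0=-\gamma$, the function $\delta_0$ is positive on $(-\infty,-\gamma)$
and $\bar\delta_0$ is positive on $(-\gamma,\infty)$. By \eqref{eq:biv}, both
$\delta_1$ and $\bar\delta_1$ are positive on $(\gamma,\infty)$. It follows
that $h_k=\min(\delta_k,\bar\delta_k)$ is positive on $\R$ for all $k\ge2$. It
is also continuous, because $K\delta_{k-1}$ and $K\bar\delta_{k-1}$ are
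differences of finite functions of the form $x\mapsto\E\Lambda(x+Y)$.

Fix $\eps\in(0,1)$ and $I=[-L,L]$. Let $f_I=f\one_I$ and
$S_I=\one_IS\one_I$. Choose $k_1\ge k_0$ such that $F_k\ge(1-\eps)F$ on $I$ for
$k\ge k_1$. For such $k$, \eqref{eq:biv} gives
\[
h_{k+1}\ge(1-\eps)F\,(1-e^{-Kh_k})\qquad\text{on }I .
\]
Choose $a>0$ so small that $h_{k_1}\ge af_I$, and that
$1-e^{-z}\ge(1-\eps)z$ for $0\le z\le a\max_IV'$. Since $S_I^jf_I\le f$ and
$Kf=V'$, induction on $j$ gives
\[
h_{k_1+j}\ge a(1-\eps)^{2j}S_I^jf_I .
\]
For even $j$, the spectral theorem and Jensen's inequality then yield
\[
m_{k_1+j}\ge a(1-\eps)^{2j}(S_I^jf_I,f_I)
\ge a\|f_I\|^2\Big((1-\eps)^2\frac{(Sf_I,f_I)}{\|f_I\|^2}\Big)^j .
\]
The base of the last power tends to $1$ as $\eps\to0$ and $L\to\infty$. This
proves the claim.

\emph{Lower bound.} Call $k$ a \emph{record} if
$m_k\theta^{-k/2}\ge m_j\theta^{-j/2}$ for all $k_0\le j\le k$. By the previous
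step, there are infinitely many records. At a record we have
$m_k\ge c\,\theta^{k/2}$, because $m_{k_0}>0$, and \eqref{eq:norm} gives
$\|\delta_k\|\le Cm_k$. So \eqref{eq:mrec} and Lemma \ref{lm:op}(ii) give
\[
m_{k+1}\ge m_k-C\|\delta_k\|^2-C\theta^k\ge m_k-Cm_k^2 .
\]
Since $m_k\to0$, this exceeds $\theta^{1/2}m_k$ when the record $k$ is large,
and then $k+1$ is a record too. Thus all large $k$ are records. The last
display now shows that $1/m_{k+1}\le1/m_k+C$ for all large $k$, and so
$m_k\ge c/k$.
\end{proof}

\end{document}
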